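\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IGr}{\mathrm{IGr}}
\newcommand{\IFl}{\mathrm{IFl}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
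\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Secondary staircase complexes of arbitrary weight\\ on symplectic and orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novikov resolved the symplectic wedge powers of the bundle $\cU^\perp/\cU$ on $\IGr(k,2n)$ by truncations of staircase complexes. We construct such secondary staircase complexes for all weights of the Levi group, spinor weights included, on all symplectic and orthogonal Grassmannians. Each of them is acyclic or has a single cohomology sheaf, given by a rule of Bott type. The terms are built from equivariant bundles indexed by pairs of partitions, which we prove to be exceptional in an explicit range. The same construction resolves the exceptional objects of Kuznetsov and Polishchuk.
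\end{abstract}

\section{Introduction}

A full exceptional collection reduces many questions about the derived category $\Db(X)$ of a variety to linear algebra, and homogeneous varieties are a basic source of such collections. The classical examples are those of Beilinson~\cite{Bei} on projective spaces and of Kapranov~\cite{Kap} on Grassmannians and quadrics. On the isotropic Grassmannians of symplectic and orthogonal groups, exceptional collections of the expected length were found by Kuznetsov and Polishchuk~\cite{KP}. Their objects are defined by mutations in the equivariant derived category and are usually reducible.

To work with such objects one needs exact sequences relating them. On ordinary Grassmannians these are the staircase complexes of Fonarev~\cite{F13,F15}. In the symplectic case further relations were found by Kuznetsov~\cite{Kuz} for $\IGr(2,2n)$, by Guseva~\cite{Gus} for $\IGr(3,8)$, and by Fonarev~\cite{F19} for Lagrangian Grassmannians. Novikov~\cite[Theorem~1.1]{Nov} then constructed \emph{secondary staircase complexes} on every $\IGr(k,2n)$ with $k\ge2$. After dualization and a twist they read
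\begin{equation}\label{eq:novikov}
\cE^{0,t}\to\cE^{1,t-1}\to\dots\to\cE^{t,0},\qquad 0\le t\le 2n-k.
\end{equation}
Here $\cE^{a,b}$ is a truncation of a staircase complex, and the cohomology of~\eqref{eq:novikov} is zero or a symplectic wedge power of $\cU^\perp/\cU$, where $\cU$ is the tautological bundle. Guseva and Novikov~\cite{GN} built further complexes of this kind from truncations of generalized staircase complexes on $\Gr(k,2n)$. They proved that the Kuznetsov--Polishchuk collections of type~$C$ are full and consist of vector bundles.

In this paper we replace the integer $t$ by an arbitrary pair of partitions, and we treat types $B$, $C$ and~$D$ together. In contrast with~\cite{Nov,GN}, the terms of our complexes involve extensions that do not exist on the ambient Grassmannian, see Remark~\ref{rem:examples}.

We first fix some notation. Let $V$ be a vector space of dimension $N$ with a nondegenerate form, either skew-symmetric, or symmetric with $N\ge3$. For $1\le k\le N/2$ let $X=\IGr(k,V)$ be the variety of $k$-dimensional isotropic subspaces. It carries the bundles $\cU\subset\cU^\perp\subset V\otimes\cO$, the line bundle $\cO(1)=\det\cU^\vee$, and the bundle
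\[
\cS=\cU^\perp/\cU\qquad\text{of rank}\qquad m=N-2k.
\]
We consider three cases. Each comes with a group $G$, two integers $w$ and $\eps$, and a class of \emph{admissible} partitions~$\nu$:
\[
\begin{array}{l|l|l|l|l|l}
\text{case}&\text{form}&G&w&\eps&\text{admissible }\nu\\\hline
\text{symplectic}&\text{skew}&\Sp(V)&m+1&0&\nu_1\le m/2\\
\text{orthogonal}&\text{symmetric}&\mathrm{O}(V)&m-1&0&\nu_1+\nu_2\le m\\
\text{spinor}&\text{symmetric}&\Spin(V)&m&1&\nu_1\le m/2
\end{array}
\]
In the spinor case let $\Delta$ be a simple module over the Clifford algebra of $V$, and let $\cD\subset\Delta\otimes\cO$ be the spinor bundle, that is, the subbundle annihilated by $\cU$. In the other two cases put $\Delta=\Bbbk$ and $\cD=\cO$.

For admissible $\nu$ we define a direct summand $\cS^\ang{\nu}$ of $\Sigma^{\nu^T}\cS\otimes\cD$. If $\eps=0$, it is the traceless part, that is, the symplectic or orthogonal Schur functor whose \emph{columns} have lengths $\nu_1,\nu_2,\dots$. For instance, $\cS^\ang{t}=\wedge^t_\Sp\cS$ in the symplectic case. If $\eps=1$, it is the summand on which $\mathfrak{so}_m$ acts with highest weight $\nu^T+(\frac12,\dots,\frac12)$, together with its mirror image when $m$ is even and positive.

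To an arbitrary partition $\nu$ we attach the increasing sequence
\begin{equation}\label{eq:x}
x_i=x_i(\nu)=\tfrac{w-1}{2}+i-\nu_i,\qquad i\ge1.
\end{equation}
Consider the numbers $x_i+x_j$ for $i<j$ and, except in the orthogonal case, also the numbers $x_i$. We call $\nu$ \emph{singular} if one of them vanishes. Otherwise, let $d(\nu)$ count the negative ones. In this case there is a unique admissible partition $\bar\nu$ such that $x(\bar\nu)$ is obtained from $x(\nu)$ by permuting finitely many entries and changing finitely many signs, the number of sign changes being even in the orthogonal case.

In Section~\ref{ss:bundles} we define, for each pair of partitions $\mu,\lambda$, a $G$-equivariant vector bundle
\[
\cF^{\mu,\lambda}\supset\Sigma^{\mu^T}\cU^\perp\otimes\Sigma^\lambda\cU\otimes\cD.
\]
The quotient is filtered by similar products with smaller diagrams, see~\eqref{eq:gr}. In the symplectic case $\cF^{(a),(b)}$ is the bundle $\cE^{a,b}$ of~\eqref{eq:novikov}. Finally, let $\sch_\lambda$ denote the Schur functions and $(-,-)$ the scalar product in which they are orthonormal. Put $\hat\sch_\gamma=\sch_\gamma$ if $\eps=0$, and $\hat\sch_\gamma(y_1,y_2,\dots)=\sch_\gamma(1,y_1,y_2,\dots)$ if $\eps=1$.

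\begin{theorem}\label{thm:main}
In each of the three cases, for any partitions $\alpha$ and $\nu$ there is a bounded $G$-equivariant complex $\cC^\bullet_{\alpha,\nu}$ on $X$ with terms
\begin{equation}\label{eq:terms}
\cC^i_{\alpha,\nu}=\bigoplus_{|\lambda|=|\alpha|-i}\ \bigoplus_\mu\,(\cF^{\mu,\lambda})^{\oplus n_{\mu,\lambda}},
\qquad
n_{\mu,\lambda}=\sum_{\beta,\gamma}(\sch_\beta\sch_{\alpha/\gamma},\sch_\lambda)\,(\sch_\beta\hat\sch_\gamma\sch_\mu,\sch_\nu),
\end{equation}
and with cohomology sheaves
\begin{equation}\label{eq:cohomology}
\cH^i(\cC^\bullet_{\alpha,\nu})\cong
\begin{cases}
\Sigma^\alpha\cU\otimes\cS^\ang{\bar\nu},&\text{if $\nu$ is not singular and $i=-d(\nu)$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
For $\alpha=\varnothing$ the multiplicities are the Littlewood--Richardson coefficients, and the complex is
\begin{equation}\label{eq:basic}
\cF^{\varnothing,\nu}\to\dots\to\bigoplus_{|\lambda|=j,\ \mu}(\cF^{\mu,\lambda})^{\oplus c^\nu_{\mu\lambda}}\to\dots\to\cF^{\nu,\varnothing}.
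\end{equation}
\end{theorem}

Novikov's theorem is the symplectic case with $\alpha=\varnothing$ and $\nu=(t)$, see Corollary~\ref{cor:novikov}. Up to a twist, \emph{every} irreducible $\Sp(V)$- or $\mathrm{O}(V)$-equivariant bundle on $X$ occurs in~\eqref{eq:cohomology}. So does every irreducible $\Spin(V)$-equivariant bundle of half-integral weight, because for even $N$ the center of $\Spin(V)$ splits the complex and separates the two halves of $\cS^\ang{\bar\nu}$. The only irreducible bundles of the connected groups that are not obtained one at a time are the mirror pairs of integral weight in type~$D$. These cannot be separated by an $\mathrm{O}(V)$-equivariant complex.

Our second result shows that the terms are of the kind needed in the theory of exceptional collections.

\begin{theorem}\label{thm:exceptional}
If the form is symmetric, assume $m>0$. Let $r,s,a,b\ge0$ satisfy
\[
r+s+\eps\le k\qquad\text{and}\qquad a+b\le w.
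\]
Then the bundles $\cF^{\mu,\lambda}$ with $\mu\subset(a^r)$ and $\lambda\subset(b^s)$, listed so that $(|\lambda|,|\mu|)$ weakly decreases in the lexicographic order, form an exceptional collection in $\Db(X)$. In the spinor case with $N$ even, each $\cF^{\mu,\lambda}$ is to be replaced here by its two direct summands, which are mutually orthogonal.
\end{theorem}

The construction admits coefficients, and this gives our last result.

\begin{theorem}\label{thm:kp}
If the form is symmetric, assume $m\ne0,2$. Let $\cE$ be an object of the Kuznetsov--Polishchuk collection on $X$. Then $\cE$ is a vector bundle. A twist of $\cE^\vee$, or in type~$D$ possibly of the sum of $\cE^\vee$ and its mirror image, has a finite equivariant left resolution by direct sums of the bundles $\cF^{\mu,\lambda}$, with terms given by~\eqref{eq:kp-terms}.
\end{theorem}

That the objects $\cE$ are vector bundles was conjectured in~\cite{KP}. It was proved there for maximal isotropic Grassmannians, and in~\cite{GN} for type~$C$.

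In~\cite{Nov} the differentials are written down by hand for $k=2$. We instead realize $\cC^\bullet_{\alpha,\nu}$ as an isotypic component of a relative chain complex of a Lie superalgebra. Shapiro's lemma, skew Howe duality and Kostant's theorem then compute its cohomology (Section~\ref{sec:complexes}). The rule $\nu\mapsto(\bar\nu,d(\nu))$ is the classical modification rule for characters~\cite{KT}. It also governs the homology of Littlewood complexes, computed by Sam, Snowden and Weyman~\cite{SSW} and, for spinors, by Sam and Snowden~\cite{SS}. The combination of Howe duality with Kostant's theorem is likewise known, see for example~\cite{CK}. What is new here is the bundles $\cF^{\mu,\lambda}$ and the complexes that they form.

In Section~\ref{sec:terms} we describe $\cF^{\mu,\lambda}$ by Fourier--Mukai transforms, as Fonarev~\cite{F15} did in type~$A$, and prove Theorem~\ref{thm:exceptional}. The use of Tate's resolution there follows Kapranov's treatment of quadrics~\cite{Kap}. Theorem~\ref{thm:kp} is proved in Section~\ref{sec:kp}.

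\subsection*{Notation and conventions}

The base field $\Bbbk$ is algebraically closed and has characteristic $0$. We write $\ell(\lambda)$ for the number of parts of a partition and $\lambda^T$ for its transpose. Weights of equivariant bundles are normalized so that $\Sigma^\beta\cU^\vee$ has weight $(\beta;0,\dots,0)$. We identify an equivariant bundle with its fiber at a point $[U]\in X$, a representation of the stabilizer $P\subset G$. (In the spinor case with $m=0$ there are two orbits, which are treated separately.)

The change of parity of a superspace is denoted by $\Pi$. For a module $Z$ over an exterior algebra $\wedge^\bullet\fv$, we write $Z^\fv$ and $Z_\fv$ for its invariants and coinvariants. If $Z$ is free, then it is also injective, its tensor product with any finite-dimensional supermodule is free, and multiplication by the top exterior power gives an isomorphism
\begin{equation}\label{eq:norm}
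\det\fv\otimes Z_\fv\cong Z^\fv.
\end{equation}

\section{Symplectic and orthogonal Grassmannians}\label{sec:complexes}

In this section we prove Theorem~\ref{thm:main}, in the three cases simultaneously.

\subsection{Spinor modules}

Choose auxiliary vector spaces $E$ and $H_0$ of dimensions $r$ and $\eps$. Equip
\[
H=E\oplus H_0\oplus E^\vee
\]
with a nondegenerate form of the same symmetry as the form on $V$, for which $E$ and $E^\vee$ are dual isotropic subspaces orthogonal to $H_0$. The Lie algebra $\fh$ of this form is $\mathfrak{sp}_{2r}$, $\mathfrak{so}_{2r}$ or $\mathfrak{so}_{2r+1}$ in the symplectic, orthogonal or spinor case, respectively. The stabilizer of $E$ in $\fh$ is $\mathfrak{gl}(E)\ltimes\fn$, where $\fn$ is the nilradical.

The product form on $H\otimes V$ is symmetric, and its Clifford algebra has the simple module
\[
\MM=\wedge^\bullet(E\otimes V)\otimes\Delta.
\]
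Here $E\otimes V$ acts by wedge products, $E^\vee\otimes V$ by contractions, and $H_0\otimes V$ acts on $\Delta$, with the sign given by the exterior degree. The group $G\times\GL(E)$ acts on $\MM$ in the natural way. The Lie algebra $\fh\subset\mathfrak{so}(H\otimes V)$ acts through the Clifford algebra and commutes with $G$. The action of $\mathfrak{gl}(E)\subset\fh$ is the natural one twisted by $(\det E)^{-N/2}$.

For an admissible $\nu$ with $\ell(\nu)\le r$, let $L_\nu$ be the finite-dimensional simple $\fh$-module with
\[
L_\nu/\fn L_\nu\cong\Sigma^\nu E\otimes(\det E)^{-m/2}.
\]
Skew Howe duality is the following decomposition of the spinor module of $H\otimes\cS$:
\begin{equation}\label{eq:howe}
\wedge^\bullet(E\otimes\cS)\otimes\cD\cong\bigoplus_{\nu\text{ admissible},\ \ell(\nu)\le r}L_\nu\otimes\cS^\ang{\nu}.
\end{equation}
See~\cite[Section~3.8]{Howe} for $\eps=0$, and~\cite{Mor,Has} for $\eps=1$.

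The subspace $H\otimes U\subset H\otimes V$ is isotropic, so $\wedge^\bullet(H\otimes U)$ acts on $\MM$. Put
\[
F=(H/E)^\vee\cong E\oplus H_0,\qquad \fk=(H_0\oplus E^\vee)\otimes U=\Hom(F,U).
\]

\begin{lemma}\label{lem:reduction}
The module $\MM$ is free over $\wedge^\bullet(H\otimes U)$, and
\[
\det\fk\otimes\MM_{H\otimes U}\cong\wedge^\bullet(E\otimes\cS)\otimes\cD.
\]
This isomorphism respects the actions of $P\times\GL(E)$ and of $\fh$, where $\fh$ acts trivially on $\det\fk$.
\end{lemma}

\begin{proof}
Choose an orthogonal decomposition $V=(U\oplus U^\vee)\oplus S$. Then $\MM$ is the tensor product of the spinor module $\wedge^\bullet(H\otimes U)$ of $H\otimes(U\oplus U^\vee)$ and a spinor module of $H\otimes S$. This proves freeness. The algebra $\fh$ acts diagonally, and it acts trivially on $\wedge^0(H\otimes U)$ because it is traceless on $H$. Hence it acts on $\MM_{H\otimes U}$ as on the spinor module of $H\otimes S$. Taking coinvariants of $E\otimes U$, $E^\vee\otimes U$ and $H_0\otimes U$ in turn, we get the canonical identification
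\[
\MM_{H\otimes U}\cong\wedge^\bullet(E\otimes\cS)\otimes\det(E\otimes U^\vee)\otimes\Delta_{H_0\otimes U}.
\]
It remains to apply~\eqref{eq:norm} to $\Delta$.
\end{proof}

We use Kostant's theorem in the following form. Let $\rho_\fh$ be the half-sum of the positive roots of $\fh$.

\begin{lemma}\label{lem:kostant}
Let $L$ be a finite-dimensional simple $\fh$-module, let $\Lambda$ be the highest weight of $L^\vee$, and let $\ell(\nu)\le r$. The multiplicity of $\Sigma^\nu E\otimes(\det E)^{-m/2}$ in $H_i(\fn,L)$ is $1$ if $(x_r(\nu),\dots,x_1(\nu))$ is the image of $\Lambda+\rho_\fh$ under an element of the Weyl group of length $i$, and is $0$ otherwise. If $\nu$ is admissible and $L=L_\nu$, then $\Lambda+\rho_\fh=(x_r(\nu),\dots,x_1(\nu))$.
\end{lemma}

\begin{proof}
The dual of $\Sigma^\nu E\otimes(\det E)^{-m/2}$ has highest weight $(\frac m2-\nu_r,\dots,\frac m2-\nu_1)$. In all three cases its sum with $\rho_\fh$ is $(x_r,\dots,x_1)$. Now apply~\cite[Theorem~5.14]{Kos} to $H^i(\fn,L^\vee)=H_i(\fn,L)^\vee$.
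\end{proof}

\subsection{Vector bundles \texorpdfstring{$\cF^{\mu,\lambda}$}{F}}\label{ss:bundles}

Consider the subspace $E\otimes E=\Hom(H/E^\perp,E)\subset\mathfrak{gl}(H)$. Let $\fz$ be the $\GL(E)$-invariant complement to its intersection with $\fn$. Thus
\[
\fz=\wedge^2E\ \text{ if the form is skew},\qquad \fz=\Sy^2E\ \text{ if the form is symmetric}.
\]
The product of an element of $\fz$ and an element of $\fn\oplus\fz$, in either order, is zero. We define Lie superalgebras
\[
\fk\ \subset\ \fb=\fn\ltimes(H\otimes U)\ \subset\ \fa=(\fn\oplus\fz)\ltimes(H\otimes U),
\]
where $H\otimes U$ is an odd abelian ideal. The group $P\times\GL(E)$ acts on all three by automorphisms. The superalgebra $\fb$ acts on $\MM$, and we consider the induced module
\[
M=\mathrm{U}(\fa)\otimes_{\mathrm{U}(\fb)}\MM=\Sy^\bullet\fz\otimes\MM.
\]
If $\{z_j\}$ is a basis of $\fz$, then $h\otimes u\in H\otimes U$ acts on $M$ by
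\begin{equation}\label{eq:action}
f\otimes\xi\longmapsto f\otimes(h\otimes u)\xi-\sum_j\frac{\partial f}{\partial z_j}\otimes(z_jh\otimes u)\xi.
\end{equation}
Filtering by the degree in $\fz$ and using Lemma~\ref{lem:reduction}, we see that $M$ is free over $\wedge^\bullet\fk$.

\begin{remark}
If $\eps=1$ and $N$ is odd, the modules $\MM$ and $M$ have no $\mathbb{Z}/2$-grading. This does no harm. They are direct summands of supermodules, and we always write them as the rightmost tensor factor, so that no sign depends on the parity of their elements.
\end{remark}

The identification $H\otimes U=\Hom(H^\vee,U)$ and the action of $\mathfrak{gl}(H)$ on $H^\vee$ give a chain of $\fa$-modules
\[
U\ \subset\ T=U\oplus\Pi F\ \subset\ \widetilde T=U\oplus\Pi H^\vee.
\]
The first of them is trivial. For partitions $\mu,\lambda$ with $\ell(\mu)\le r$ we define
\begin{equation}\label{eq:def-F}
\cF^{\mu,\lambda}=\Hom_{\GL(E)}\bigl(\Sigma^\mu E,\,(\Sigma^\lambda T\otimes M)^\fk\bigr),
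\end{equation}
where $\Sigma^\lambda T$ is the Schur functor of a superspace. Since $\Sigma^\lambda T\otimes M$ is a polynomial representation of $\GL(E)$ with finite-dimensional homogeneous components, \eqref{eq:def-F} is a finite-dimensional representation of $P$, that is, an equivariant vector bundle.

\begin{lemma}\label{lem:bundles}
\textup{(i)} The bundle $\cF^{\mu,\lambda}$ does not depend on $r\ge\ell(\mu)$.

\textup{(ii)} It has a filtration with associated graded bundle
\begin{equation}\label{eq:gr}
\bigoplus_{\gamma,\tau}\Hom_{\GL(E)}\bigl(\Sigma^\mu E,\ \Sigma^\tau E\otimes\Sigma^{\gamma^T}F\otimes\Sy^\bullet\fz\bigr)\otimes\Sigma^{\tau^T}\cU^\perp\otimes\Sigma^{\lambda/\gamma}\cU\otimes\cD,
\end{equation}
in which the term with $\gamma=\varnothing$ and $\tau=\mu$ is a subbundle.

\textup{(iii)} The bundle $\cF^{\mu,\varnothing}$ has a right resolution whose term of degree $i$ is
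\begin{equation}\label{eq:right}
\bigoplus_{|\delta|=i}M^\mu_\delta\otimes\Sigma^\delta\cU^\vee,\qquad M^\mu_\delta=\Hom_{\GL(E)}(\Sigma^\mu E,\Sigma^\delta F\otimes M).
\end{equation}
If $\eps=0$, then $M^\mu_\delta=0$ unless $\delta\subset\mu$, and $M^\mu_\mu=\Bbbk$.

\textup{(iv)} The bundle $\cF^{\mu,\varnothing}$ of the spinor case is the tensor product of $\cD$ and the bundle $\cF^{\mu,\varnothing}$ of the orthogonal case.
\end{lemma}

\begin{proof}
(i) Write $E=E_1\oplus\Bbbk$, and let $\mathbb{G}_m$ scale the last summand. The weight zero part of $\Sigma^\lambda T\otimes M$ is the same space formed with $E_1$. The additional elements of $\fk$ have weight $-1$, so they annihilate it. Finally, the weight zero part of $\Sigma^\mu E$ is $\Sigma^\mu E_1$.

(ii) The $\fk$-module $\Sigma^\lambda T$ is filtered by the trivial modules $\Sigma^{\lambda/\gamma}U\otimes\Sigma^{\gamma^T}F$, and $M$ is filtered by the free modules $\Sy^j\fz\otimes\MM$. Taking invariants is exact on free modules, and $\MM^\fk=\wedge^\bullet(E\otimes\cU^\perp)\otimes\cD$. Now use the Cauchy formula.

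(iii) Since $M$ is injective over $\wedge^\bullet\fk$, the cochain complex $\Sy^\bullet(\fk^\vee)\otimes M$ is a resolution of $M^\fk$. Decompose $\Sy^\bullet(\fk^\vee)=\Sy^\bullet(F\otimes U^\vee)$ by the Cauchy formula. If $\eps=0$, then $F=E$ and the degree zero part of $M$ is $\Bbbk$, which gives the last claim.

(iv) As $\fz H_0=0$, formula~\eqref{eq:action} shows that $H_0\otimes U$ acts on $M$, up to sign, only through the factor $\Delta$, whereas $E^\vee\otimes U$ acts only on the other factors.
\end{proof}

\subsection{Secondary staircase complexes}

By a \emph{coefficient module} we mean a finite-dimensional $\fa$-supermodule with a compatible action of the group $P\times\GL(E)$.

\begin{proposition}\label{prop:complex}
For every coefficient module $Y$ there is a complex $\cC^\bullet(Y)$ of representations of $P\times\GL(E)$, functorial and exact in $Y$, such that
\begin{align}
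\cC^{-i}(Y)&\cong\bigoplus_{|\beta|=i}\Sigma^\beta E\otimes(\Sigma^\beta T\otimes Y\otimes M)^\fk,\label{eq:CY}\\
H^{-i}(\cC^\bullet(Y))&\cong H_i\bigl(\fn,\ \det\fk\otimes(Y\otimes\MM)_{H\otimes U}\bigr).\label{eq:HY}
\end{align}
\end{proposition}

\begin{proof}
Filter the Chevalley--Eilenberg chain complex $\Sy^\bullet(\Pi\fa)\otimes Y\otimes M$ by the number of factors outside~$\fk$. This gives the Hochschild--Serre spectral sequence of the subalgebra $\fk$ (see~\cite[Chapter~1]{Fuks}):
\[
\mathrm{E}^1_{i,j}=H_j\bigl(\fk,\ \Sy^i(\Pi(\fa/\fk))\otimes Y\otimes M\bigr)\ \Longrightarrow\ H_{i+j}(\fa,Y\otimes M).
\]
Since $M$ is free over $\wedge^\bullet\fk$, only the row $j=0$ is nonzero. This row is the relative chain complex of the pair $(\fa,\fk)$, and we conclude that it computes $H_\bullet(\fa,Y\otimes M)$. Put
\[
\cC^{-i}(Y)=\det\fk\otimes\mathrm{E}^1_{i,0}\cong\bigl(\Sy^i(\Pi(\fa/\fk))\otimes Y\otimes M\bigr)^\fk,
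\]
where the isomorphism is~\eqref{eq:norm}. Freeness of $M$ also gives exactness in $Y$.

Let us identify the $\fk$-module $\fa/\fk$. Its odd part is $E\otimes U$ and its even part is $\fn\oplus\fz$. An element $x\in\fn\oplus\fz$ is determined by its components $H_0\to E$ and $E^\vee\to E$, and these are arbitrary. So the composition with the projection $H\to E$ is an isomorphism
\[
\fn\oplus\fz\to\Hom(H/E,E)=E\otimes F,\qquad x\mapsto\bar x.
\]
For $\psi=h\otimes u\in\fk$ we have $[x,\psi]=xh\otimes u\equiv(1\otimes\psi)(\bar x)$ modulo $\fk$. Hence, after changing the sign on one summand if necessary, we get an equivariant isomorphism of $\fk$-modules
\[
\Pi(\fa/\fk)\cong E\otimes T.
\]
The Cauchy formula now gives~\eqref{eq:CY}.

Next, $Y\otimes M$ is induced from the $\fb$-module $Y\otimes\MM$, so Shapiro's lemma gives
\[
H_i(\fa,Y\otimes M)\cong H_i(\fb,Y\otimes\MM).
\]
By Lemma~\ref{lem:reduction} the module $Y\otimes\MM$ is free over $\wedge^\bullet(H\otimes U)$. Therefore the spectral sequence of the ideal $H\otimes U\subset\fb$ has one row, and the right side equals $H_i(\fn,(Y\otimes\MM)_{H\otimes U})$. All these isomorphisms are canonical, hence equivariant. This proves~\eqref{eq:HY}.
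\end{proof}

\subsection{Cohomology of secondary staircase complexes}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Take $r\ge2$ so large that $\nu_r=0$ and $x_r>|x_1|$. First let $\alpha=\varnothing$, and put
\[
\cC^\bullet_{\varnothing,\nu}=\Hom_{\GL(E)}(\Sigma^\nu E,\cC^\bullet(\Bbbk)).
\]
By~\eqref{eq:CY} and~\eqref{eq:def-F} this complex has the form~\eqref{eq:basic}. By~\eqref{eq:HY}, Lemma~\ref{lem:reduction} and~\eqref{eq:howe},
\begin{equation}\label{eq:H-basic}
\cH^{-i}(\cC^\bullet_{\varnothing,\nu})\cong\bigoplus_{\tau}\Hom_{\mathfrak{gl}(E)}\bigl(\Sigma^\nu E\otimes(\det E)^{-m/2},\,H_i(\fn,L_\tau)\bigr)\otimes\cS^\ang{\tau},
\end{equation}
where $\tau$ runs over the admissible partitions with at most $r$ parts.

Up to positive factors, the values of the positive roots of $\fh$ on $(x_r,\dots,x_1)$ are $x_j-x_i$ and $x_i+x_j$ for $i<j\le r$ and, except in the orthogonal case, $x_i$ for $i\le r$. The differences are positive. By the choice of $r$, so are the numbers $x_j$ and $x_i+x_j$ with $j>r$. Thus $(x_r,\dots,x_1)$ lies on a wall exactly when $\nu$ is singular, and then~\eqref{eq:H-basic} vanishes by Lemma~\ref{lem:kostant}. Otherwise a unique element of the Weyl group makes this vector dominant, and its length is $d(\nu)$. The dominant vector still starts with $x_r$, so it comes from a partition, namely from $\bar\nu$. By Lemma~\ref{lem:kostant} the only contribution to~\eqref{eq:H-basic} is one copy of $\cS^\ang{\bar\nu}$ for $i=d(\nu)$.

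For general $\alpha$, apply $\Sigma^\alpha$ to the complex $T\to T/U$ placed in degrees $0$ and $1$. As $T/U=\Pi F$, we obtain a finite right resolution $Y^\bullet$ of the trivial $\fa$-module $\Sigma^\alpha U$ by coefficient modules. Up to parity,
\[
Y^j=\bigoplus_{|\gamma|=j}\Sigma^\gamma F\otimes\Sigma^{\alpha/\gamma}T.
\]
Define $\cC^\bullet_{\alpha,\nu}$ as the total complex of the bicomplex $\Hom_{\GL(E)}(\Sigma^\nu E,\cC^\bullet(Y^\bullet))$. Since $\fk$ acts trivially on $T/U$, its entries are sums of the bundles
\[
\Hom_{\GL(E)}\bigl(\Sigma^\nu E,\ \Sigma^\beta E\otimes\Sigma^\gamma F\otimes(\Sigma^\beta T\otimes\Sigma^{\alpha/\gamma}T\otimes M)^\fk\bigr),
\]
placed in total degree $|\gamma|-|\beta|$. They vanish unless $|\beta|\le|\nu|$ and $|\gamma|\le|\alpha|$, so the complex is bounded. Each summand $\Sigma^\lambda T$ of $\Sigma^\beta T\otimes\Sigma^{\alpha/\gamma}T$ has $|\alpha|-|\lambda|=|\gamma|-|\beta|$, and the character of $\Sigma^\gamma F$ is $\hat\sch_\gamma$. This gives~\eqref{eq:terms}. By exactness of $\cC^\bullet(-)$, the complex $\cC^\bullet_{\alpha,\nu}$ is quasi-isomorphic to $\Sigma^\alpha\cU\otimes\cC^\bullet_{\varnothing,\nu}$, and~\eqref{eq:cohomology} follows.
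\end{proof}

\section{Terms of the complexes}\label{sec:terms}

In this section we compare the bundles $\cF^{\mu,\lambda}$ on different Grassmannians. This identifies the special case treated in~\cite{Nov}, and it reduces Theorem~\ref{thm:exceptional} to the case $\lambda=\varnothing$.

\subsection{Fourier--Mukai transforms}\label{ss:fm}

For $0\le s\le k$ consider the projections
\[
X'=\IGr(k-s,V)\xleftarrow{\ q\ }\IFl(k-s,k;V)\xrightarrow{\ p\ }X.
\]
Let $\cW\subset\cU$ be the tautological flag and $\cQ=\cU/\cW$. We write $\cS'$ and $\cD'$ for the analogues of $\cS$ and $\cD$ on $X'$. For $\ell(\lambda)\le s$ define the derived functor
\[
\Phi_\lambda=p_*(\Sigma^\lambda\cQ\otimes q^*(-))\colon\Db(X')\to\Db(X).
\]
For $\ell(\delta)\le k-s$ the Borel--Bott--Weil theorem gives
\begin{equation}\label{eq:bw}
\Phi_\lambda(\Sigma^\delta\cW^\vee)\cong\cU^{\delta,\lambda}\coloneqq\Sigma^{\delta_1,\dots,\delta_{k-s},-\lambda_s,\dots,-\lambda_1}\cU^\vee,
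\end{equation}
and the evaluation map $p^*\cU^{\delta,\lambda}\to\Sigma^\lambda\cQ\otimes\Sigma^\delta\cW^\vee$ is surjective. The next lemma is a computation on a fiber of~$p$.

\begin{lemma}\label{lem:fiber}
Let $B$ be a vector space with $\dim B\le k-s$, let $Z$ be a free module over $\wedge^\bullet\Hom(B,U)$, and let $\ell(\lambda)\le s$. Then the projection $U\oplus\Pi B\to\cQ$ induces an isomorphism
\[
\bigl(\Sigma^\lambda(U\oplus\Pi B)\otimes Z\bigr)^{\Hom(B,U)}\cong H^0\bigl(\Gr(k-s,U),\ \Sigma^\lambda\cQ\otimes Z^{\Hom(B,\cW)}\bigr),
\]
and the bundle on the right has no higher cohomology.
\end{lemma}

\begin{proof}
The projection is $\Hom(B,\cW)$-invariant, so the map is defined. It is natural in $Z$, so we may take $Z=\wedge^\bullet(B\otimes U^\vee)$ with the action by contractions. Then
\[
Z^{\Hom(B,\cW)}=\wedge^\bullet(B\otimes\cQ^\vee)=\bigoplus_\gamma\Sigma^{\gamma^T}B\otimes\Sigma^\gamma\cQ^\vee,\qquad\gamma_1\le k-s.
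\]
Each summand $\Sigma^\beta\cQ$ of $\Sigma^\lambda\cQ\otimes\Sigma^\gamma\cQ^\vee$ has $\beta_s\ge-(k-s)$. It is acyclic if $\beta_s<0$, and otherwise its cohomology is $\Sigma^\beta U$ in degree $0$. So the higher cohomology vanishes, and the right side is $\bigoplus_\gamma\Sigma^{\gamma^T}B\otimes\Sigma^{\lambda/\gamma}U$. Both sides therefore have the dimension of $\Sigma^\lambda(U\oplus\Pi B)$, and it suffices to prove injectivity.

Let $\dim A=s$. Tensor with $\Sigma^\lambda A$ and sum over $\lambda$. The left side becomes the algebra of invariants in
\[
\Sy^\bullet(A\otimes U)\otimes\wedge^\bullet(A\otimes B)\otimes\wedge^\bullet(B\otimes U^\vee).
\]
A triangular change of generators shows that it is freely generated by $A\otimes U$ and by the copy of $A\otimes B$ spanned by the elements $a\otimes b-\sum_i(a\otimes u_i)(b\otimes u^i)$, where $u_i$ and $u^i$ are dual bases. So an invariant is a polynomial map $g\colon\Hom(A,U^\vee)\to\wedge^\bullet(A\otimes B)$. The value of its image at $y\in\Hom(A,\cQ^\vee)$ is obtained from $g(y)$ by the substitution $a\otimes b\mapsto-b\otimes y(a)$. A general $y\in\Hom(A,U^\vee)$ is an isomorphism onto a fiber of $\cQ^\vee$, and then this substitution is injective. Hence $g=0$ if its image is zero.
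\end{proof}

In the rest of this section we assume
\begin{equation}\label{eq:rs}
r+\eps+s=k,
\end{equation}
so that $\cW$ has rank $\dim F$. For $\ell(\mu)\le r$ we denote by $\cN^\mu$ the bundle $\cF^{\mu,\varnothing}$ on $X'$.

\begin{proposition}\label{prop:fm}
If $\ell(\mu)\le r$ and $\ell(\lambda)\le s$, then $\cF^{\mu,\lambda}\cong\Phi_\lambda(\cN^\mu)$. This bundle has a right resolution whose term of degree $i$ is $\bigoplus_{|\delta|=i}M^\mu_\delta\otimes\cU^{\delta,\lambda}$.
\end{proposition}

\begin{proof}
Neither the space $M$ nor the operators~\eqref{eq:action} depend on $k$. So the first claim is the $\Sigma^\mu E$-isotypic part of Lemma~\ref{lem:fiber} for $B=F$ and $Z=M$. For the second, apply $\Phi_\lambda$ to the resolution~\eqref{eq:right} on $X'$ and use~\eqref{eq:bw}.
\end{proof}

Recall that the bundle $\cK^{\alpha_1,\alpha_2}$ of~\cite{Nov} is the restriction to $X$ of a truncation of the staircase complex of weight $(\alpha_1,\alpha_2,0,\dots,0)$ on $\Gr(k,V)$. For $\alpha_1=N-k-a$ and $\alpha_2=b$ it is resolved on the left by the terms $\wedge^{N-a+i}V^\vee\otimes\Sigma^{b-1,-1,\dots,-1,-1-i}\cU^\vee$ of that complex, where $0\le i\le a$.

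\begin{corollary}\label{cor:novikov}
In the symplectic case let $N=2n$, $k\ge2$ and $a+b\le2n-k$. Then
\[
\cK^{2n-k-a,b}\cong(\cF^{(a),(b)})^\vee(-1).
\]
For $t\le 2n-k$ the complex $(\cC^\bullet_{\varnothing,(t)})^\vee(-1)$ has the terms and the cohomology sheaves of the complex $\cK^\bullet_t$ of~\textup{\cite[Theorem~1.1]{Nov}}.
\end{corollary}

\begin{proof}
Take $r=1$. Then $\fz=0$, $X'=\mathbb{P}(V)$, and~\eqref{eq:right} is a Koszul complex. Proposition~\ref{prop:fm} gives
\[
0\to\cF^{(a),(b)}\to\wedge^aV^\vee\otimes\Sigma^{0,\dots,0,-b}\cU^\vee\to\dots\to\Sigma^{a,0,\dots,0,-b}\cU^\vee\to0.
\]
The same pushforward can be taken to $\Gr(k,V)$. So the differentials are restrictions of $\GL(V)$-equivariant maps, and they are nonzero because the evaluation maps are surjective. Dualizing the left resolution of $\cK^{2n-k-a,b}$ and twisting by $\cO(-1)$ gives a complex with the same terms. The equivariant maps between adjacent terms of a staircase complex are unique up to a scalar, so the two complexes are isomorphic.

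For $\nu=(t)$ the sequence~\eqref{eq:x} is $(n-k+1-t,\ n-k+2,\ n-k+3,\dots)$. Thus $\nu$ is admissible for $t\le n-k$. For $n-k+2\le t\le2(n-k+1)$ we have $d(\nu)=1$ and $\bar\nu=(2(n-k+1)-t)$. For all other $t$ it is singular.
\end{proof}

\subsection{Exceptionality}

From now on we assume $m>0$ if the form is symmetric. Let $\chi$ be the number of irreducible summands of $\cD$. So $\chi=2$ in the spinor case with $N$ even, and $\chi=1$ otherwise.

\begin{lemma}\label{lem:bbw}
Let $\beta$ be a dominant weight of $\GL_k$. If $\beta_k\ge0$, the cohomology of $\Sigma^\beta\cU^\vee\otimes\cD^\vee$ is a space $V_\beta$ in degree $0$, whose dimension depends on the partition $\beta$ but not on $k$. If $\beta_k<0$, this bundle has no sections, and if $-w\le\beta_k<0$, it is acyclic.
\end{lemma}

\begin{proof}
The irreducible summands have weights $(\beta;0,\dots,0)+\frac\eps2(1,\dots,1,\pm1)$, where the minus sign occurs only if $\chi=2$. They are dominant exactly when $\beta_k\ge0$. After adding the half-sum $\rho$ of the positive roots, the $k$-th coordinate is $\beta_k+\frac{w+1}2$. The absolute values of the subsequent coordinates are all the nonnegative numbers among $\frac{w-1}2,\frac{w-3}2,\dots$, except that $0$ is omitted in types $B$ and $C$. In those types a zero coordinate already makes a weight singular. So the weight is singular for $-w\le\beta_k\le-1$, and the Borel--Bott--Weil theorem gives all the claims.
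\end{proof}

The lemma also applies to $X'$, where $w$ is replaced by $w+2s$. For $\ell(\gamma)\le r$ put
\[
\cP^\gamma=\Sigma^\gamma\cW^\vee\otimes\cD'.
\]
If $\gamma_1\le w$ and $\delta$ is a partition with $\ell(\delta)\le k-s$, we get
\begin{equation}\label{eq:ext-small}
\Ext^\bullet(\cP^\gamma,\Sigma^\delta\cW^\vee)=\bigoplus_\beta V_\beta^{\oplus c^\delta_{\gamma\beta}},\qquad\text{concentrated in degree }0.
\end{equation}
Parts (iii) and (iv) of Lemma~\ref{lem:bundles} imply the following property.
\begin{itemize}
\item[$(*)$] The bundle $\cN^\mu$ has a finite right resolution by sums of the bundles $\cP^\gamma$ with $\gamma\subset\mu$, in which $\cP^\gamma$ has degree $|\gamma|$ and $\cP^\mu$ occurs once.
\end{itemize}

\begin{proposition}\label{prop:N}
Let $\mu,\tilde\mu$ have at most $r$ parts, $\tilde\mu_1\le w$ and $|\tilde\mu|\le|\mu|$. Then $\Ext^\bullet(\cN^{\tilde\mu},\cN^\mu)$ is $\Bbbk^\chi$ in degree $0$ if $\tilde\mu=\mu$, and is zero otherwise.
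\end{proposition}

\begin{proof}
Let $\cN=\bigoplus_\mu\Sigma^\mu E\otimes\cN^\mu$. It is resolved by the complex $\Sy^\bullet(F\otimes\cW^\vee)\otimes M$ of $M$-valued polynomial functions of $\phi\in\Hom(F,\cW)$, whose differential is the action of $\phi$ on $M$. Let $\ell(\gamma)\le r$ and $\gamma_1\le w$. By~\eqref{eq:ext-small}, the space $\Ext^\bullet(\cP^\gamma,\cN)$ is the cohomology of
\begin{equation}\label{eq:sections}
H^0\bigl(X',\ \Sigma^\gamma\cW\otimes\cD'^\vee\otimes\Sy^\bullet(F\otimes\cW^\vee)\bigr)\otimes M.
\end{equation}
Let $\widetilde X\to X'$ be the bundle of isomorphisms $\phi\colon F\to\cW$. The direct image of $\cO_{\widetilde X}$ is the sum of $\Sigma^\delta F\otimes\Sigma^\delta\cW^\vee$ over all dominant weights $\delta$. By Lemma~\ref{lem:bbw}, those $\delta$ that are not partitions contribute no sections after tensoring with $\Sigma^\gamma\cW\otimes\cD'^\vee$. So~\eqref{eq:sections} equals $H^0(\widetilde X,\Sigma^\gamma\cW\otimes\cD'^\vee)\otimes M$. On $\widetilde X$ the map $\Sigma^\gamma\phi$ trivializes $\Sigma^\gamma\cW$, and it has degree $|\gamma|$ in $\phi$. Since the differential is $\cO_{\widetilde X}$-linear, we get a $\GL(E)$-equivariant isomorphism
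\begin{equation}\label{eq:frames}
\Ext^\bullet(\cP^\gamma,\cN)\cong\Sigma^\gamma F\otimes\Ext^\bullet(\cD',\cN)[-|\gamma|].
\end{equation}

We claim that $\Ext^\bullet(\cD',\cN)=\Bbbk^\chi$, in degree $0$ and with trivial action of $\GL(E)$. First let $\eps=0$. The maps $\phi\colon E\to V$ with isotropic image are cut out by a space of quadrics isomorphic to $\fz$. The injective ones form $\widetilde X$, and there this scheme is smooth of the expected dimension. The maps of rank $j$ form a stratum of dimension $\dim\IGr(j,V)+jr$. For $j<r$ this is less than $\dim\widetilde X$ by at least $N-2r+2$ in the symplectic case and $N-2r+1$ in the orthogonal case, hence by at least $2$. So the scheme is a normal complete intersection, with coordinate ring $R=H^0(\widetilde X,\cO)$. The complex in question is
\[
R\otimes\Sy^\bullet\fz\otimes\wedge^\bullet(E\otimes V).
\]
By~\eqref{eq:action}, its differential is the $R$-linear derivation that sends $E\otimes V$ isomorphically to the linear forms in $R$, and sends $z\in\fz$ to $-\sum_i ze^i\otimes\phi(e_i)$, where $e_i$ and $e^i$ are dual bases of $E$ and $E^\vee$. The Koszul boundary of the last element, computed over the polynomial ring, is up to sign the quadric corresponding to $z$. Thus the complex is Tate's resolution of the residue field of a complete intersection~\cite[Theorem~4]{Tate}, and its cohomology is $\Bbbk$.

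Now let $\eps=1$. Then $\cN=\cN_0\otimes\cD'$, where $\cN_0$ is the corresponding sum for the orthogonal case on $X'=\IGr(r+1,V)$. The bundle $\cD'^\vee\otimes\cD'$ is the sum of $\cO^{\oplus\chi}$ and of nontrivial irreducible summands of exterior powers of $\cS'$. If $\ell(\delta)\le r$, the product of such a summand with $\Sigma^\delta\cW^\vee$ has weight $(\delta_1,\dots,\delta_r,0;\pm1,\dots)$, where the minus sign can occur only if $\cS'$ has rank $2$. This product is acyclic. By~\eqref{eq:right} it follows that $\Ext^\bullet(\cD',\cN)=H^\bullet(X',\cN_0)^{\oplus\chi}$. By Proposition~\ref{prop:fm}, $\cN_0$ is the image under $\Phi_\varnothing$ of the same sum on $\IGr(r,V)$. The functor $\Phi_\varnothing$ preserves cohomology, so the claim follows from the orthogonal case.

Now~\eqref{eq:frames} gives
\[
\Ext^\bullet(\cP^\gamma,\cN^\mu)\cong\Hom_{\GL(E)}(\Sigma^\mu E,\Sigma^\gamma F)^{\oplus\chi}[-|\gamma|].
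\]
For $|\gamma|\le|\mu|$ this is zero unless $\gamma=\mu$, in which case it is $\Bbbk^\chi[-|\mu|]$. It remains to apply $(*)$ to $\cN^{\tilde\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:exceptional}}]
Enlarging $s$, we may assume~\eqref{eq:rs}. Let $\gamma\subset(a^r)$ and $\lambda,\tilde\lambda\subset(b^s)$, and let $\delta$ be any partition with $\ell(\delta)\le k-s$.

First, $\Phi_\lambda(\cP^\gamma)$ is a vector bundle with a filtration whose first step is $\cU^{\gamma,\lambda}\otimes\cD$ and whose other factors are of the form $\cU^{\gamma,\kappa}\otimes\cD$ with $\kappa\subsetneq\lambda$. For $\eps=0$ this is~\eqref{eq:bw}. For $\eps=1$ the bundle $q^*\cD'$ is filtered by the bundles $\wedge^i\cQ^\vee\otimes p^*\cD$, starting with $i=0$. The summands of $\Sigma^\lambda\cQ\otimes\wedge^i\cQ^\vee$ are $\Sigma^\kappa\cQ$, where $\kappa$ is obtained by lowering $i$ entries of $\lambda$ by one. If $\kappa_s=-1$, the weight $(\gamma_1,\dots,\gamma_r,0,1,\dots)$ of $\Sigma^\gamma\cW^\vee\otimes\Sigma^\kappa\cQ$ shows that its pushforward is zero. Otherwise~\eqref{eq:bw} applies.

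Next, every summand $\Sigma^\beta\cU^\vee$ of $(\cU^{\gamma,\kappa})^\vee\otimes\cU^{\delta,\lambda}$ has $\beta_k\ge-\gamma_1-\lambda_1\ge-w$. If $\beta$ is a partition, its multiplicity is the Littlewood--Richardson coefficient of the skew diagram between the weights of $\cU^{\gamma,\kappa}$ and $\cU^{\delta,\lambda}$. This diagram exists only if $\gamma\subset\delta$ and $\lambda\subset\kappa$. It then consists of $\delta/\gamma$ and of the rotated diagram $\kappa/\lambda$, which share no row or column. By Lemma~\ref{lem:bbw},
\[
\Ext^\bullet(\cU^{\gamma,\kappa}\otimes\cD,\ \cU^{\delta,\lambda})=\bigoplus_{\ell(\beta)\le k}V_\beta^{\oplus(\sch_{\delta/\gamma}\sch_{\kappa/\lambda},\,\sch_\beta)},\qquad\text{concentrated in degree }0.
\]
Therefore
\begin{equation}\label{eq:vanishing}
\Ext^\bullet\bigl(\Phi_{\tilde\lambda}(\cP^\gamma),\Phi_\lambda(\Sigma^\delta\cW^\vee)\bigr)=0\qquad\text{unless }\lambda\subset\tilde\lambda.
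\end{equation}
Comparing with~\eqref{eq:ext-small}, we also see that
\begin{equation}\label{eq:faithful}
\Phi_\lambda\colon\Ext^\bullet(\cP^\gamma,\Sigma^\delta\cW^\vee)\to\Ext^\bullet\bigl(\Phi_\lambda(\cP^\gamma),\Phi_\lambda(\Sigma^\delta\cW^\vee)\bigr)
\end{equation}
is a map between spaces of equal dimension concentrated in degree $0$. Suppose $\Phi_\lambda(f)=0$. Then $1\otimes q^*f$ vanishes on the image of $p^*\Phi_\lambda(\cP^\gamma)\to\Sigma^\lambda\cQ\otimes q^*\cP^\gamma$, which contains $\Sigma^\lambda\cQ\otimes\Sigma^\gamma\cW^\vee\otimes p^*\cD$. For fixed $[W]\in X'$, the fibers $\cD_{[U]}$ with $U\supset W$ span $\cD'_{[W]}$, because their span is a subrepresentation meeting each of its $\chi$ irreducible summands. So $f=0$, and~\eqref{eq:faithful} is an isomorphism.

By~\eqref{eq:right}, both~\eqref{eq:vanishing} and the isomorphism~\eqref{eq:faithful} remain true with $\cN^\mu$ in place of $\Sigma^\delta\cW^\vee$. (For $\eps=1$ the resolution is infinite, but its tail starting in degree $j$ affects only the $\Ext$ groups of degree at least~$j$.) By $(*)$ we may then replace $\cP^\gamma$ by $\cN^{\tilde\mu}$ for any $\tilde\mu\subset(a^r)$. In view of Proposition~\ref{prop:fm}, we conclude that $\Ext^\bullet(\cF^{\tilde\mu,\tilde\lambda},\cF^{\mu,\lambda})$ vanishes unless $\lambda\subset\tilde\lambda$, and equals $\Ext^\bullet(\cN^{\tilde\mu},\cN^\mu)$ if $\lambda=\tilde\lambda$. The theorem now follows from Proposition~\ref{prop:N}. If $\chi=2$, the splitting of $\cD'$ splits $\cN^\mu$ and $\cF^{\mu,\lambda}$ into two nonzero summands, which are exceptional and orthogonal since the total $\Ext$ algebra has dimension $2$.
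\end{proof}

\begin{remark}
If $2\nu_1\le w$ and $2\ell(\nu)+\eps\le k$, then all the bundles $\cF^{\mu,\lambda}$ in~\eqref{eq:basic} belong to one collection from Theorem~\ref{thm:exceptional}. Their classes in the Grothendieck group are independent, and each occurs in only one degree. So no complex of these bundles with the same cohomology has smaller multiplicities. In the symplectic case this applies to all the bundles $\cS^\ang{\nu}$ of the first Kuznetsov--Polishchuk block.
\end{remark}

\begin{remark}\label{rem:examples}
Let $k\ge2$ and $\eps=0$. The bound $w$ in Theorem~\ref{thm:exceptional} cannot be raised: the bundle $\cF^{\varnothing,(w+1)}=\Sy^{w+1}\cU$ is not exceptional, since $\Sigma^{w+1,0,\dots,0,-w-1}\cU^\vee$ is not acyclic.

In the symplectic case the first complex~\eqref{eq:basic} that is not of the form~\eqref{eq:novikov} gives the exact sequence
\[
0\to\wedge^2\cU\to\cE^{1,1}\to\cF^{(1,1),\varnothing}\to\Sy^2\cS\to0.
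\]
Its third term is an extension of $\cO$ by $\Sy^2\cU^\perp$, which is nonsplit by Theorem~\ref{thm:exceptional}. There is no such extension on $\Gr(k,V)$, where $\Sy^2\cU^\perp$ is acyclic.
\end{remark}

\section{Kuznetsov--Polishchuk bundles}\label{sec:kp}

We keep the assumption that $m>0$ if the form is symmetric, and we work with the connected group $G_0=\Sp(V)$ or $\Spin(V)$. The dimension $h=2r+\eps$ of $H$ is now a parameter. Instead of~\eqref{eq:rs}, we fix $s,b\ge0$ with
\begin{equation}\label{eq:block}
h+s\le k,\qquad b\le w+2r.
\end{equation}
Let $\mathrm{B}$ be the set of irreducible bundles $\Sigma^\alpha\cU\otimes\cT$, where $\alpha\subset(b^s)$ and $\cT$ is a $G_0$-irreducible summand of~\eqref{eq:howe}. Thus $\cT$ has weight $(-\frac\eps2,\dots,-\frac\eps2;\sigma)$, with $|\sigma_i|\le h/2$ and $\sigma_i\equiv h/2$ modulo $\mathbb{Z}$. The set $\mathrm{B}$ is an exceptional collection in the equivariant derived category~\cite{KP}. The object \emph{dual} to a given member of $\mathrm{B}$ is the unique object $\cG$ of the triangulated subcategory generated by $\mathrm{B}$ for which $\Ext^\bullet_{G_0}(-,\cG)$ is $\Bbbk$ on this member and zero on the others.

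The blocks listed in~\cite[Section~9]{KP} become sets of this form after taking dual bundles and twisting. Indeed, the blocks with index $t$ or $t+\frac12$, where $0\le t<k$, have $s=t$, and $h$ is the one of $k-t$, $k-t-1$ that has the required parity. Their width $b$ is at most $m+k-t$ in type~$C$ and at most $m+k-t-2$ in types $B$ and~$D$, so~\eqref{eq:block} holds. The remaining blocks have $r=0$, $s=k-1$ and $b\le w$. By definition, the same operations turn the Kuznetsov--Polishchuk objects into the dual objects just described. So Theorem~\ref{thm:kp} follows from Proposition~\ref{prop:kp} below.

The Lie algebra $\fh$ acts on $\widetilde T$, and hence on $(\Sigma^\alpha\widetilde T\otimes\MM)_{H\otimes U}$. For $\alpha\subset(b^s)$ and an admissible $\nu$ with $\ell(\nu)\le r$, define the vector bundle
\[
\cG^{\alpha,\nu}=\Hom_\fh\bigl(L_\nu,\ \det\fk\otimes(\Sigma^\alpha\widetilde T\otimes\MM)_{H\otimes U}\bigr).
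\]

\begin{proposition}\label{prop:kp}
The bundle $\cG^{\alpha,\nu}$ has a finite left resolution whose term of degree $-i$ is
\begin{equation}\label{eq:kp-terms}
\bigoplus_{|\beta|=i}\ \bigoplus_{\gamma,\mu,\lambda}\Hom_{\GL(E)}\bigl(\Sigma^\nu E\otimes\Sigma^{\gamma^T}E,\ \Sigma^\beta E\otimes\Sigma^\mu E\bigr)\otimes(\cF^{\mu,\lambda})^{\oplus(\sch_\beta\sch_{\alpha/\gamma},\,\sch_\lambda)}.
\end{equation}
It is the direct sum of the objects dual to the \textup(one or two\textup) irreducible summands of $\Sigma^\alpha\cU\otimes\cS^\ang{\nu}$.
\end{proposition}

\begin{proof}
Consider the complex $\Hom_{\GL(E)}(\Sigma^\nu E,\cC^\bullet(\Sigma^\alpha\widetilde T))$. As a $\fk$-module, $\widetilde T$ is the sum of $T$ and the trivial module $\Pi E^\vee$. So~\eqref{eq:CY} gives the terms~\eqref{eq:kp-terms}, which vanish for $i>|\alpha|+|\nu|$. Since $\nu$ is admissible, Lemma~\ref{lem:kostant} shows that only $H_0(\fn,L_\nu)$ contributes to the $\Sigma^\nu E$-isotypic part of~\eqref{eq:HY}. Hence the complex is a resolution of $\cG^{\alpha,\nu}$.

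Filter $\Sigma^\alpha\widetilde T$ by the modules $\Sigma^{\alpha/\gamma}U\otimes\Sigma^{\gamma^T}H^\vee$. By Lemma~\ref{lem:reduction}, the bundle $\cG^{\alpha,\nu}$ contains $\Sigma^\alpha\cU\otimes\cS^\ang{\nu}$, and its other composition factors are members of $\mathrm{B}$ with diagrams strictly contained in $\alpha$. So its direct summands lie in the subcategory generated by $\mathrm{B}$.

To compute the equivariant $\Ext$ groups, we write $\cG^{\alpha,\nu}$ as a pushforward, in the notation of Section~\ref{ss:fm}. By~\eqref{eq:norm}, and by Lemma~\ref{lem:reduction} for $X'$, there are isomorphisms of bundles with an action of $\fh$
\[
\det\fk\otimes(\Sigma^\alpha\widetilde T\otimes\MM)_{H\otimes U}\cong(\Sigma^\alpha\widetilde T\otimes\MM)^{H\otimes U}\otimes\cO(r),
\qquad
\MM^{H\otimes\cW}\cong(\det\cW)^r\otimes\wedge^\bullet(E\otimes\cS')\otimes\cD'.
\]
As $\cS'$ has rank $m+2s$, the module $L_\nu$ is paired in~\eqref{eq:howe} for $X'$ with the partition $\nu+(s^r)$. So Lemma~\ref{lem:fiber} for $B=H^\vee$ and $Z=\MM$ gives
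\[
\cG^{\alpha,\nu}\cong p_*\bigl(\Sigma^\alpha\cQ\otimes(\det\cQ)^{-r}\otimes q^*\cS'^{\ang{\nu+(s^r)}}\bigr).
\]
The bundles $\cS'^{\ang{\nu+(s^r)}}$ and $\cS^\ang{\nu}$ have the same number of irreducible summands. Let $\cT'$ be a summand of the former, and let $\cG$ be the corresponding summand of $\cG^{\alpha,\nu}$. For $\Sigma^{\tilde\alpha}\cU\otimes\cT\in\mathrm{B}$, adjunction gives
\begin{equation}\label{eq:adjunction}
\Ext^\bullet_{G_0}(\Sigma^{\tilde\alpha}\cU\otimes\cT,\cG)=H^\bullet\Bigl(X',\ \cT'\otimes q_*\bigl(\Sigma^{\tilde\alpha}\cU^\vee\otimes\Sigma^\alpha\cQ\otimes(\det\cQ)^{-r}\otimes\cT^\vee\bigr)\Bigr)^{G_0}.
\end{equation}

Filter $\Sigma^{\tilde\alpha}\cU^\vee$ by the bundles $\Sigma^\kappa\cW^\vee\otimes\Sigma^{\tilde\alpha/\kappa}\cQ^\vee$. Each factor produces on $X'$ a sum of shifts of irreducible bundles with weights $\xi=(\kappa;\tau)$, where $\tau$ is a dominant weight of the group of $\cS'$. We have $(\xi,\rho)\ge0$, so $|\xi+\rho|>|\rho|$ unless $\xi=0$. Therefore only trivial bundles contribute to the invariant cohomology. In particular, only $\kappa=\varnothing$ matters.

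It remains to find the multiplicity of $\cT'^\vee$ in the pushforward of $\Sigma^\beta\cQ^\vee\otimes(\det\cQ)^{-r}\otimes\cT^\vee$, where $\Sigma^\beta\cQ^\vee$ is a summand of $\Sigma^{\tilde\alpha}\cQ^\vee\otimes\Sigma^\alpha\cQ$. We apply the Borel--Bott--Weil theorem on the fiber $\IGr(s,\cS')$. Put $c=\frac{w+1}2+r$, and add the half-sum of the positive roots of the group of $\cS'$ to both weights. For $\cT'^\vee$ the first $s$ coordinates become $c+s-1,\dots,c$. For our bundle they become $\beta_i+c+s-i$, $1\le i\le s$. In both cases the remaining coordinates are less than $c$ in absolute value. So the multiplicity can be nonzero only if the numbers $\beta_i+c+s-i$ agree with $c+s-1,\dots,c$ up to order and signs. They are strictly decreasing, and by~\eqref{eq:block} they are at least $c-\alpha_1>-c$. This forces $\beta=0$, which occurs only if $\tilde\alpha=\alpha$, and then exactly once.

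For $\beta=0$ the weight is dominant. So the pushforward is an irreducible bundle in degree $0$, and different bundles $\cT$ give different pushforwards. Thus~\eqref{eq:adjunction} is nonzero for at most one member of $\mathrm{B}$, and for this member it is $\Bbbk$. On the other hand, each irreducible summand of $\Sigma^\alpha\cU\otimes\cS^\ang{\nu}$ embeds in $\cG^{\alpha,\nu}$, and there are as many of them as there are summands $\cG$. Hence the summands $\cG$ are exactly their dual objects.
\end{proof}

\end{document}
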